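# On high order approximations of Coulomb particles and point vortices by the Dean–Kawasaki equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ Brownian particles on the two-dimensional torus with repulsive Coulomb or Biot–Savart interaction of arbitrary strength. We prove that a spectrally regularized Dean–Kawasaki equation reproduces every moment of the fluctuation field up to an error $O(N^{-3/2+\eta})$, for any $\eta>0$. Earlier weak error bounds required a smooth interaction. The proof also gives a complete expansion in $1/N$ for the particle system and the optimal bound $O(N^{1-k})$ for its $k$-th cumulants. For Coulomb interaction we compute the leading error term, which shows that the rate is sharp for this regularization. We also show that leaving the interaction unsmoothed produces a spurious diffusivity of order $1/N$.

**MSC Classification:** 60H15, 60K35, 82C22, 35Q70, 76D05

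## Introduction

Let $g$ be the Green function of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, so that $-\Delta g=\delta_0-1$ and $\int g=0$. Let $J$ be the rotation by $\pi/2$, and set
$$V=\mathbb M\nabla g,\qquad \mathbb M=-\alpha I+\beta J,\qquad \alpha\ge0,\ \beta\in\mathbb R .$$
We study the particle system
$$dX^i_t=\frac1N\sum_{j\ne i}V(X^i_t-X^j_t)\,dt+\sqrt2\,dB^i_t,\qquad i=1,\dots,N. \tag{1}$$
For $\beta=0$ this is the Coulomb gas. For $\alpha=0$ it is the viscous point vortex model, whose mean field limit is the Navier–Stokes equation. Fluctuating hydrodynamics describes the empirical measure $\mu$ by the Dean–Kawasaki equation [Dea96, Kaw94],
$$du=\Delta u\,dt-\nabla\cdot(u\,V*u)\,dt+\sqrt{2/N}\,\nabla\cdot(\sqrt u\,dW).$$
Already for $V=0$ this equation has no density-valued solutions [KLR19]. One therefore regularizes it and asks how well the regularization matches the particles.

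For independent particles, this question was answered in [CF23, DKP24]. Damnjanović, Djurdjevac and Perkowski [DDP26] then obtained a superpolynomial rate for densities bounded away from zero. Interacting particles were treated in [CFIR23, DJP25], but only for smooth kernels. For Coulomb and Biot–Savart kernels, the results on the Dean–Kawasaki equation concern existence and large deviations [JSW26, Ji26]. To the best of our knowledge, no weak error bound is known.

One obstacle is that the particle system itself is not understood to the necessary order. Quantitative mean field limits for singular kernels were proved in [JW18, Ser20, BJW23]. Sharp local propagation of chaos for vortices at high temperature is due to [Wan24], Gaussian fluctuations to [WZZ23], and the rate $N^{-1/2}$ for the Gaussian approximation to [CN25]. Higher order expansions and optimal cumulant bounds are available for smooth or bounded kernels [CST22, Due21, HR25]. Extending the optimal bounds to singular kernels is the problem addressed by Duerinckx and Jabin [DJ25], who obtain non-optimal bounds for square integrable kernels; see also [KJ26]. The kernel $V$ is not square integrable.

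Two questions thus remain. Does the Dean–Kawasaki equation describe (1) beyond Gaussian order, and with what accuracy? And do the cumulants of (1) have the same size as for smooth interactions? We answer both, for all $\alpha\geq 0$ and $\beta$ and on every finite time interval.

Our starting point is the idea of [DDP26]. A mollifier $K_\varepsilon$ that is applied to the whole flux passes to the test function, and there it acts as the identity on low frequencies. The price is a loss of positivity, which is very unlikely at high density. We use this to identify the moment equations of the SPDE with those of a particle system whose kernel is smoothed at a coarser scale $\ell\gg\varepsilon$. This works for $\ell$ almost as small as the interparticle distance $N^{-1/2}$. We then remove the smoothing by an expansion that is uniform in $\ell$.

More precisely, Theorem 1.2 bounds the error in the moments of the fluctuation field $\sqrt N(\mu-\rho)$ by
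$$O(N^{-1/2}\ell^{2-\eta}).$$
Since $\ell$ can be almost $N^{-1/2}$, this gains almost a full power of $N$ over the Gaussian approximation. Theorem 1.3 is the expansion of the particle system, and Corollary 1.4 gives the cumulant bounds. The singularity rules out a superpolynomial rate for this regularization: for $\alpha>0$, Theorem 2.1 shows that the error in the mean of $\mu$ is of exact order $\ell^2/N$. It also shows that the second scale matters. If the kernel is not smoothed, the error is of order $1/N$, as for the deterministic mean field equation.

Several ingredients come from earlier work. Comparing moments by iterating their hierarchy follows [CF23, CFIR23]. The correlation functions of Section 5 are those of [PPS19, DJ25], and dual hierarchies were used for singular kernels in [BDJ24]. The symmetrization of the kernel goes back to Delort [Del91]. Section 4 combines the modulated Gibbs weight of [BJW23], an exponential estimate of the type proved in [JW18], and a time-dependent exponent as in [Gro75]. What makes these work together is that the dual hierarchy closes in $W^{2,r}$ for every $r\in(1,\infty)$. It can therefore be solved to any order, and an a priori bound that loses a fixed power of $N$ is enough.

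We do not treat attractive kernels, the three-dimensional Coulomb kernel, or uniformity in time.

Section 1 states the main results and reduces them to three estimates. Section 2 contains the lower bounds. Section 3 controls the negative part of $u$, Section 4 gives the a priori bound for the particles, and Section 5 proves the expansion. The appendices contain well-posedness and auxiliary estimates.

**Notation.** Frequencies lie in $2\pi\mathbb Z^2$. We write $e_q(x)=e^{iq\cdot x}$, $\phi=\sum_q\hat\phi(q)e_q$ and $\nu_q=\langle\nu,e_q\rangle$, with a bilinear pairing. On the torus, $|x|$ is the distance to $0$. For a tuple $\mathbf q$ of frequencies, $\langle\mathbf q\rangle=1+|\mathbf q|$, and $\mathbf q^i$ is $\mathbf q$ with its $i$-th entry deleted. A quantity is *negligible* if it is $O(N^{-A})$ for every $A$. Implicit constants never depend on $N$, $\varepsilon$, $\ell$ or $t\le T$, unless we say that $\ell$ is fixed.

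## 1 Main results

Fix $T>0$ and a smooth, strictly positive probability density $\rho_0$ with maximum $\rho_{\max}$. Let $X^1_0,\dots,X^N_0$ be i.i.d. with density $\rho_0$, and let $\mu_t=\frac1N\sum_i\delta_{X^i_t}$. The mean field equation is
$$\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\,b),\qquad b_t=V*\rho_t. \tag{1.1}$$

Let $\chi:\mathbb R^2\to[0,1]$ be smooth and radial, equal to $1$ for $|p|\le1$ and to $0$ for $|p|\ge2$. We also write $\chi(r)$ for its radial profile. Define $K_\varepsilon$ by $\hat K_\varepsilon(p)=\chi(\varepsilon p)$, and put $g_\ell=K_\ell*g$ and $V_\ell=\mathbb M\nabla g_\ell$. With $f(x)=\min\{x^+,2\rho_{\max}\}$, our approximation is
$$du=\Delta u\,dt-\nabla\cdot K_\varepsilon*\Big(f(u)\,V_\ell*u\,dt-\sqrt{2f(u)/N}\,dW\Big),\qquad u_0=K_\varepsilon*\mu_0. \tag{1.2}$$
Here $W$ is a cylindrical Wiener process on $L^2(\mathbb T^2;\mathbb R^2)$, independent of $\mu_0$.

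**Proposition 1.1 (Well-posedness).**

i) The system (1) has a unique global strong solution, and the particles never collide.

ii) Equation (1.1) has a global smooth solution with $\min\rho_0\le\rho_t\le\rho_{\max}$.

iii) Equation (1.2) has a global probabilistically weak solution, with frequencies in $\{|q|\le2/\varepsilon\}$.

The proof is in Appendix A. Below, $u$ is any solution as in iii).

**Assumption 1 (Scaling).** For some fixed $\gamma>0$,
$$N^{-1/2+\gamma}\le\varepsilon\le N^{-\gamma},\qquad \varepsilon/2\le\ell\le N^{-\gamma}.$$

The lower bound on $\varepsilon$ is the high density condition of [DDP26], with a polynomial margin. It also means that $u$ has $o(N)$ degrees of freedom.

For $\varphi_1,\dots,\varphi_k\in C^\infty(\mathbb T^2)$ and a random measure-valued process $\nu$, let
$$\mathcal M_t(\nu)=\mathbb E\prod_{i=1}^k\big\langle\sqrt N(\nu_t-\rho_t),\varphi_i\big\rangle .$$

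**Theorem 1.2.** *Let Assumption 1 hold with $\ell\ge N^\gamma\varepsilon$. Then for all $k\geq1$ and $\eta>0$,*
$$\sup_{t\le T}|\mathcal M_t(u)-\mathcal M_t(\mu)|\lesssim\begin{cases}N^{-1/2}\ell^{2-\eta},&k\text{ odd},\\ N^{-1}\ell^{2-\eta},&k\text{ even}.\end{cases}$$
*In particular, for small $\gamma$ the choice $\varepsilon=N^{-1/2+\gamma}$, $\ell=N^{-1/2+2\gamma}$ gives the error $O(N^{-3/2+5\gamma})$.*

The proof passes through an intermediate particle system. For a smooth even potential $w$, let $V_w=\mathbb M\nabla w$. Let $\mu^w$ be the empirical measure of
$$dX^i_t=\big[b_t+V_w*(\mu^w_t-\rho_t)\big](X^i_t)\,dt+\sqrt2\,dB^i_t, \tag{1.3}$$
with the same initial law as (1). The drift is chosen so that the mean field limit is $\rho$ for every $w$. We write $\mu^\ell=\mu^{g_\ell}$ for $\ell>0$, and $\mu^0=\mu$.

**Theorem 1.3.** *There are coefficients $a_n^\ell=a^\ell_n(t;\varphi_1,\dots,\varphi_k)$, independent of $N$ and bounded in $\ell\in[0,1]$ and $t\le T$, such that for every $M$*
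$$\mathcal M_t(\mu^\ell)=\sum_{n=0}^{M-1}a_n^\ell N^{-n/2}+O(N^{-M/2}),$$
*uniformly in $\ell\in\{0\}\cup[1/N,1]$. They vanish unless $n\equiv k \pmod 2$. For all $\eta,L>0$,*
$$|a_n^\ell-a_n^0|\lesssim\ell^{2-\eta},\qquad |a_0^\ell-a_0^0|\lesssim\ell^L .$$

This is proved in Section 5. Let $\mathrm{Cum}_t(\nu)$ be the joint cumulant of $\langle\nu_t,\varphi_1\rangle,\dots,\langle\nu_t,\varphi_k\rangle$.

**Corollary 1.4.** *For every $k\ge2$ we have $\sup_{t\le T}|\mathrm{Cum}_t(\mu)|\lesssim N^{1-k}$. Under the assumptions of Theorem 1.2,*
$$\sup_{t\le T}|\mathrm{Cum}_t(u)-\mathrm{Cum}_t(\mu)|\lesssim N^{1-k}\ell^{2-\eta}.$$

The order $N^{1-k}$ is attained already by independent particles. So the SPDE reproduces the leading term of every cumulant.

We now derive the moment equations. Let $\xi=\sqrt N(\mu^\ell-\rho)$ with $\ell>0$, and set
$$\mathcal L^\ell_t\varphi=\Delta\varphi+b_t\cdot\nabla\varphi-V_\ell*(\rho_t\nabla\varphi),$$
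where the last convolution includes a scalar product. Itô's formula gives
$$\begin{aligned}d\langle\xi,\varphi\rangle&=\langle\xi,\mathcal L^\ell_t\varphi\rangle\,dt+N^{-1/2}\langle\xi,\nabla\varphi\cdot V_\ell*\xi\rangle\,dt+dM(\varphi),\\ d[M(\varphi),M(\varphi')]&=2\langle\rho+N^{-1/2}\xi,\nabla\varphi\cdot\nabla\varphi'\rangle\,dt.\end{aligned} \tag{1.4}$$

Let $\Phi_\ell(p)=\chi(\ell p)\,p/|p|^2$ and $\Phi_\ell(0)=0$, so that $\hat V_\ell=i\mathbb M\Phi_\ell$. Then
$$\mathcal L^\ell e_q=-|q|^2e_q+\sum_p\mathsf a^\ell(q,p)e_{q+p},\qquad \langle\xi,\nabla e_q\cdot V_\ell*\xi\rangle=\sum_p\mathsf s^\ell(q,p)\,\xi_p\,\xi_{q-p},$$
with
$$\mathsf a^\ell(q,p)=iq\cdot\big(\hat b(p)-\hat\rho(p)\hat V_\ell(q+p)\big),\qquad \mathsf s^\ell(q,p)=\tfrac12\,q\cdot\mathbb M\big(\Phi_\ell(p)-\Phi_\ell(p-q)\big).$$
Since $\rho$ and $b$ are smooth, $|\mathsf a^\ell(q,p)|\lesssim_L|q|\langle p\rangle^{-L}$ for every $L$. Since $|\nabla^j\Phi_\ell(p)|\lesssim|p|^{-1-j}$, we have $|\mathsf s^\ell(q,p)|\lesssim|q|^2|p|^{-2}$ for $|p|\ge2|q|$. Moreover, $\mathsf s^\ell(q,p)$ vanishes for $|p|>|q|+2/\ell$. For $\ell\ge1/N$ it follows that
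$$N^{-1/2}\sum_p|\mathsf s^\ell(q,p)|\lesssim\delta\,|q|^2,\qquad\delta:=N^{-1/2}\log N. \tag{1.5}$$

By (1.4), the moments $m_k(t,\mathbf q)=\mathbb E\prod_{i=1}^k\xi_{q_i}(t)$ satisfy
$$\begin{aligned}\partial_tm_k(\mathbf q)={}&-|\mathbf q|^2m_k(\mathbf q)+\sum_i\chi_i\sum_p\mathsf a^\ell(q_i,p)\,m_k(\mathbf q^i,q_i+p)\\&+N^{-1/2}\sum_i\chi_i\sum_p\mathsf s^\ell(q_i,p)\,m_{k+1}(\mathbf q^i,p,q_i-p)\\&-2\sum_{i<j}\chi_i\chi_j\,q_i\cdot q_j\Big[\rho_{q_i+q_j}m_{k-2}(\mathbf q^{ij})+N^{-1/2}m_{k-1}(\mathbf q^{ij},q_i+q_j)\Big],\end{aligned} \tag{1.6}$$
where $m_0=1$ and, for now, $\chi_i=1$.

Next take $\xi=\sqrt N(u-\rho)$ and test (1.2) with $e_q$. The mollifier passes to the test function and produces the factor $\chi(\varepsilon q)$. We use the identity
$$uV_\ell*u-\rho b=(u-\rho)b+uV_\ell*(u-\rho)+u\,(V_\ell-V)*\rho .$$
This gives (1.4), with every term except the Laplacian multiplied by $\chi(\varepsilon q)$, up to three errors. They contain, respectively, the factors
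$$f(u)-u,\qquad (V_\ell-V)*\rho,\qquad (1-\chi(\varepsilon q))\langle\rho b,\nabla e_q\rangle .$$
The first has negligible moments by Proposition 3.1. The other two are negligible because $\rho$ is smooth. All remaining factors have moments that are polynomially bounded in $N$. Hence *the moments of $\sqrt N(u-\rho)$ satisfy (1.6) with $\chi_i=\chi(\varepsilon q_i)$, up to an error that is negligible uniformly in $\mathbf q$.*

Let $\mathsf A^\ell$ be the operator containing $\mathsf a^\ell$ in the first line of (1.6), with either choice of $\chi_i$.

**Lemma 1.5.** *Let $\ell\in[0,1]$ and $\omega(\mathbf q)=(1+\lambda|\mathbf q|)^L$, where $\lambda\in(0,1]$ and $L\in\mathbb R$. A bounded solution of $\partial_ty=-|\mathbf q|^2y+\mathsf A^\ell y+F$ satisfies*
$$\sup_{t\le T,\,\mathbf q}\omega|y|\lesssim_L\sup_{\mathbf q}\omega|y(0)|+\sup_{t\le T,\,\mathbf q}\omega\,\langle\mathbf q\rangle^{-2}|F| .$$

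*Proof.* Shifting one frequency by $p$ changes $\omega$ by at most a factor $\langle p\rangle^{|L|}$. So $\omega|\mathsf A^\ell y|\lesssim|\mathbf q|\sup\omega|y|$. In Duhamel's formula we use $|\mathbf q|e^{-|\mathbf q|^2s}\le s^{-1/2}$ and $\int_0^Te^{-|\mathbf q|^2s}ds\lesssim\langle\mathbf q\rangle^{-2}$. The Picard iteration then converges in the weighted norm, with the stated bound. Bounded solutions are unique by the case $L=0$. ∎

**Lemma 1.6.** *For every $k$ we have $\sup_{t\le T,\,\mathbf q}|m_k|\lesssim1$, both for $\mu^\ell$ with $\ell\in[1/N,1]$ and for $u$ under Assumption 1.*

*Proof.* Let $D_k=\max_{j\le k}\sup|m_j|$. The initial moments are bounded, because the particles start independently. Lemma 1.5, (1.5) and induction on $k$ give $D_k\lesssim1+\delta D_{k+1}$.

Propositions 3.1 and 4.2 give the crude bound $D_M\lesssim_MN^{C_0+(1-\gamma)M/2}$, with $C_0$ independent of $M$. Therefore
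$$D_k\lesssim1+\delta^{M-k}N^{C_0+(1-\gamma)M/2},$$
and this is bounded if $M$ is large. ∎

**Proposition 1.7.** *Under the assumptions of Theorem 1.2, $\sup_{t\le T}|\mathcal M_t(u)-\mathcal M_t(\mu^\ell)|$ is negligible.*

*Proof.* Let $y_k$ be the difference of the two moment functions. Put $\omega=(1+\ell|\mathbf q|)^{-L}$ with $L>0$, and $D_k=\max_{j\le k}\sup\omega|y_j|$. Note that $D_0=0$.

If $|\mathbf q|\le1/\varepsilon$, then all $\chi_i=1$. The two equations (1.6) then agree up to a negligible error, and $y_k(0,\mathbf q)=0$. If $|\mathbf q|>1/\varepsilon$, then $\omega\le N^{-\gamma L}$. By Lemma 1.6, the initial difference is $O(1)$ there, and the terms containing $1-\chi_i$ or $1-\chi_i\chi_j$ are $O(\langle\mathbf q\rangle^2)$.

Every tuple $\mathbf q'$ in the last two lines of (1.6) satisfies $|\mathbf q'|\lesssim|\mathbf q|+1/\ell$. Hence $\omega(\mathbf q)\lesssim_L\omega(\mathbf q')$. Lemma 1.5 and induction on $k$ now give
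$$D_k\lesssim\delta D_{k+1}+N^{-\gamma L}.$$
We iterate $M$ times and use Lemma 1.6 to obtain $D_k\lesssim\delta^M+N^{-\gamma L}$. Since the $\varphi_i$ are smooth, $\sum_{\mathbf q}\omega^{-1}\prod_i|\hat\varphi_i(q_i)|\lesssim1$. The claim follows because $M$ and $L$ are arbitrary. ∎

*Proof of Theorem 1.2.* By Proposition 1.7 we may replace $u$ by $\mu^\ell$. Subtract the expansions of Theorem 1.3 for $\ell$ and for $0$, with $M=4$. The term $n=0$ is negligible, since $\ell\le N^{-\gamma}$. The first remaining term has $n=1$ for odd $k$ and $n=2$ for even $k$. The remainder is $O(N^{-2})$, which is at most of order $N^{-1}\ell^2$. ∎

*Proof of Corollary 1.4.* First fix $\ell>0$. Let $\kappa_k(t,\mathbf q)$ be the joint cumulant of $\xi_{q_1},\dots,\xi_{q_k}$ for $\mu^\ell$. Apply (1.4) to $\log\mathbb Ee^{\langle\xi,\varphi\rangle}$ and expand in $\varphi$. The resulting equation is (1.6), with $m_k$, $m_{k-1}$, $m_{k-2}$ replaced by $\kappa_k$, $\kappa_{k-1}$, $\mathbf 1_{k=2}$, and with $m_{k+1}$ replaced by
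$$\kappa_{k+1}(\mathbf q^i,p,q_i-p)+\sum_{I\sqcup I'=\{1,\dots,k\}\setminus\{i\}}\kappa_{|I|+1}(\mathbf q_I,p)\,\kappa_{|I'|+1}(\mathbf q_{I'},q_i-p).$$

We show by induction on $n$ that $\sup|\kappa_k|\lesssim_\ell N^{-\min(k-2,n)/2}$ for all $k\ge2$. Lemma 1.6 covers $n=0$ and $k=2$, and shows that $\kappa_1$ is bounded. Suppose the claim holds for $n$, and let $k\ge3$. Each source term carries a factor $N^{-1/2}$, and is therefore
$$O\big(|\mathbf q|^2N^{-(1+\min(k-3,n))/2}\big).$$
The initial cumulant is $O(N^{1-k/2})$. Lemma 1.5 gives the claim for $n+1$. Thus $\mathrm{Cum}_t(\mu^\ell)=O_\ell(N^{1-k})$.

By Theorem 1.3, $\mathrm{Cum}_t(\mu^\ell)$ has an expansion in powers of $N^{-1/2}$ that is uniform in $\ell$. Its coefficients are fixed polynomials in the $a^\ell_n$. We have just seen that those of order larger than $N^{1-k}$ vanish for every $\ell>0$. By continuity they vanish for $\ell=0$. The other coefficients differ from their values at $\ell=0$ by $O(\ell^{2-\eta})$. Together with Proposition 1.7, this proves both claims. ∎

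## 2 Lower bounds on the approximation error for Coulomb interaction

Fix $t\le T$ and a smooth $\varphi$. For $\ell\in[0,1]$ let $\varphi^\ell_s$ solve $(\partial_s+\mathcal L^\ell_s)\varphi^\ell_s=0$ with $\varphi^\ell_t=\varphi$. Here $V_0=V$. By energy estimates, these functions are smooth uniformly in $\ell$, and $\varphi^\ell_s-\varphi_s^0=O(\ell^L)$ in every $C^j$, for every $L$.

**Theorem 2.1.** *Let Assumption 1 hold and let $N\to\infty$.*

*i) If $\ell\ge N^\gamma\varepsilon$, then, with $c_\chi=\int_1^\infty(1-\chi(r)^2)r^{-3}dr>0$,*
$$\frac N{\ell^2}\Big(\mathbb E\langle u_t,\varphi\rangle-\mathbb E\langle\mu_t,\varphi\rangle\Big)\longrightarrow\frac{\alpha^2c_\chi}{8\pi}\int_0^t\langle\rho_s^2,\Delta\varphi^0_s\rangle\,ds .$$

*ii) If $\ell=\varepsilon/2$, so that $V_\ell*u=V*u$, then*
$$N\Big(\mathbb E\langle u_t,\varphi\rangle-\mathbb E\langle\mu_t,\varphi\rangle\Big)\longrightarrow\frac{\alpha}{8\pi}\int_0^t\langle\rho_s,\Delta\varphi^0_s\rangle\,ds .$$

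**Remark 2.2.** Both limits are nonzero if $\alpha>0$, $\rho_0$ is not constant, $\varphi=\rho_0$ and $t$ is small. So the exponent $2$ in Theorem 1.2 cannot be increased. For $\alpha=0$ we claim no lower bound.

The limit in ii) does not depend on $\chi$. It is the effect of adding $\alpha/(8\pi N)$ to the diffusivity. The same constant appears in the equation of state of the two-dimensional Coulomb gas [SP63].

*Proof of Theorem 2.1.* Testing (1.6) for $k=1$ with $\varphi^\ell_s$ gives
$$N\,\mathbb E\langle\mu^\ell_t-\rho_t,\varphi\rangle=\int_0^t\sum_{q,p}\hat\varphi^\ell_s(q)\,\mathsf s^\ell(q,p)\,m_2(s;p,q-p)\,ds. \tag{2.1}$$
The same formula holds for $u$ up to a negligible error.

*The pair correlation.* In (1.6) take $k=2$ and $\chi_i=1$, and drop the terms with $N^{-1/2}$. Write the solution with the initial covariance of the particles as $\rho_{p+p'}+R^\ell(p,p')$. With $\mathbf q=(p,p')$, equation (1.1) gives
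$$\partial_sR^\ell=-|\mathbf q|^2R^\ell+\mathsf A^\ell R^\ell+\sigma^\ell,\qquad R^\ell(0)=-(\rho_0)_p(\rho_0)_{p'},$$
where
$$\sigma^\ell(p,p')=-\big\langle\rho,\ e_{p'}V_\ell*(\rho\nabla e_p)+e_pV_\ell*(\rho\nabla e_{p'})\big\rangle .$$
This also makes sense for $\ell=0$.

For $p\neq0$ and any frequency $v$, we have $ip\cdot\hat V_\ell(p+v)=\alpha\chi(\ell p)+O(\langle v\rangle^2/|p|)$. Expanding $\rho$ in Fourier modes, we find that $\sigma^\ell$ is bounded and that
$$\sigma^\ell(p,q-p)=-2\alpha\chi(\ell p)(\rho^2)_q+O(|q|/|p|),\qquad |p|\ge2|q|>0 .$$
Lemma 1.5 with $\omega=\langle\mathbf q\rangle^2$ gives $|R^\ell|\lesssim\langle\mathbf q\rangle^{-2}$, and hence $|\mathsf A^\ell R^\ell|\lesssim\langle\mathbf q\rangle^{-1}$. For $|p|\ge2|q|>0$, Duhamel's formula now yields
$$R^\ell(s;p,q-p)=-\alpha\frac{\chi(\ell p)}{|p|^2}(\rho_s^2)_q+O\big(|q||p|^{-3}+|p|^{-2}e^{-|p|^2s}\big). \tag{2.2}$$
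We also have $|\hat V_\ell(p)-\hat V(p)|\lesssim(\ell|p|)^L$. Lemma 1.5 with $\omega=\langle\mathbf q\rangle^{-L}$ therefore gives
$$|R^\ell-R^0|\lesssim_L(\ell\langle\mathbf q\rangle)^L. \tag{2.3}$$

Let $\Theta^\ell$ be the right hand side of (2.1) with $R^\ell$ in place of $m_2$. For fixed $\ell>0$, Lemmas 1.5 and 1.6 show that $m_2\to\rho_{p+p'}+R^\ell$ uniformly as $N\to\infty$. Since $\Phi_\ell$ is odd, $\sum_p\mathsf s^\ell(q,p)=0$. Thus $a_1^\ell=\Theta^\ell$. Dominated convergence and Theorem 1.3 extend this to $\ell=0$.

*Proof of i).* By Proposition 1.7 and Theorem 1.3, it suffices to find the limit of $\ell^{-2}(\Theta^\ell-\Theta^0)$. Up to $O(\ell^L)$, we may replace $\varphi^\ell$ by $\varphi^0$ and restrict the sum to $|q|\le\ell^{-1/2}$. By (2.3) we may also restrict it to $|p|>\ell^{-3/4}$. In that range we insert (2.2) and
$$\mathsf s^\ell(q,p)=\tfrac12\,q\cdot\mathbb M(q\cdot\nabla)\Phi_\ell(p)+O(|q|^3|p|^{-3}).$$
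After summation in $p$ and integration in $s$, the error terms are $O(|q|^3\ell^{9/4})$. The main terms for $\ell$ and for $0$ differ by $\frac\alpha2(\rho_s^2)_q\,\ell^4F_q(\ell p)$, where
$$F_q(p)=|p|^{-2}\,q\cdot\mathbb M\big((q\cdot\nabla)\Phi_0-\chi\,(q\cdot\nabla)\Phi_1\big)(p).$$

The function $F_q$ vanishes for $|p|\le1$ and is $O(|q|^2|p|^{-4})$. So $\ell^2\sum_pF_q(\ell p)\to(2\pi)^{-2}\int F_q$. The angular average of $\nabla\Phi_1$ is $\frac12(\operatorname{div}\Phi_1)I=\frac{\chi'(r)}{2r}I$, and that of $\nabla\Phi_0$ is zero. Since $q\cdot\mathbb Mq=-\alpha|q|^2$,
$$\int_{\mathbb R^2}F_q=\pi\alpha|q|^2\int_0^\infty\chi\chi'r^{-2}dr=-\pi\alpha|q|^2c_\chi .$$
Summing against $\hat\varphi_s^0(q)$ and integrating in $s$ proves i).

*Proof of ii).* Let $m_2$ now be the moment function of $u$, and write
$$m_2(p,p')=\chi(\varepsilon p)\chi(\varepsilon p')\rho_{p+p'}+R^u(p,p').$$
The quantity $|p+p'|^2\rho_{p+p'}+\partial_s\rho_{p+p'}$ is bounded. So (1.6) and Lemma 1.6 give
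$$\partial_sR^u=-|\mathbf q|^2R^u+O\big(\langle\mathbf q\rangle+\delta\langle\mathbf q\rangle^2\big),\qquad\text{hence}\qquad|R^u|\lesssim\langle\mathbf q\rangle^{-1}+\delta .$$

The difference $m_2-\rho_{p+p'}-R^0$ solves the equation of Lemma 1.5 for $\ell=0$. Its initial value is $O(\varepsilon\langle\mathbf q\rangle)$ and its source is $O(\varepsilon\langle\mathbf q\rangle^3+\delta\langle\mathbf q\rangle^2)$. With $\omega=\langle\mathbf q\rangle^{-1}$, we get $R^u\to R^0$ pointwise. Now use $|\mathsf s^\ell(q,p)|\lesssim\langle q\rangle^3\langle p\rangle^{-2}$, (1.5) and dominated convergence. The contribution of $R^u$ to (2.1) tends to $\Theta^0=a_1^0$, which is the limit for the particles.

It remains to compute the contribution of the first term in $m_2$. By the symmetry $p\leftrightarrow q-p$ and the oddness of $\Phi_0$,
$$\sum_p\mathsf s^\ell(q,p)\chi(\varepsilon p)\chi(\varepsilon(q-p))=\sum_pq\cdot\mathbb M\Phi_0(p)\,\chi(\varepsilon p)\big[\chi(\varepsilon(p-q))-\chi(\varepsilon p)\big].$$
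This is $O(|q|^2)$, and as a Riemann sum it converges to
$$-\frac1{4\pi^2}\int_{\mathbb R^2}\frac{q\cdot\mathbb Mp}{|p|^2}\,\chi(p)\,q\cdot\nabla\chi(p)\,dp=-\frac{\alpha}{8\pi}|q|^2 .$$
Multiplying by $\hat\varphi^0_s(q)(\rho_s)_q$, summing and integrating proves ii). ∎

## 3 Upper bounds for the negative part of $u$

As in [DDP26], we control negative values through the uniform norm of the fluctuations.

**Proposition 3.1.** *Under Assumption 1, the probability of*
$$\sup_{t\le T}\|u_t-\rho_t\|_\infty>N^{-\gamma/2}$$
*is negligible, and $\mathbb E\sup_{t\le T}\|u_t\|_\infty^r\lesssim N^r$ for all $r\geq1$. Consequently, all moments of $\sup_{t\leq T}\|f(u_t)-u_t\|_\infty$ are negligible.*

*Proof.* Let $Z$ be the stochastic convolution in the mild form of (1.2), and let $\nu=K_\varepsilon*(\mu_0-\rho_0)$. The function $f$ is bounded, and
$$\int_0^\infty\|\nabla e^{s\Delta}K_\varepsilon\|_{L^2}^2\,ds\le\|K_\varepsilon\|_{L^2}^2\lesssim\varepsilon^{-2}.$$
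So the Burkholder–Davis–Gundy inequality gives $\|Z_t(x)\|_{L^r(\Omega)}\lesssim(N\varepsilon^2)^{-1/2}\le N^{-\gamma}$. Rosenthal's inequality gives the same bound for $\nu(x)$.

Both fields have frequencies at most $2/\varepsilon$. Their increments in $L^r(\Omega)$ are thus $\lesssim N^C(|t-s|^{1/2}+|x-x'|)$, with $C$ independent of $r$. We interpolate between the two bounds, with a small weight on the second, and apply Kolmogorov's criterion with large $r$. For $Y=\|\nu\|_\infty+\sup_{t\le T}\|Z_t\|_\infty$ this gives
$$\|Y\|_{L^r(\Omega)}\lesssim_rN^{-3\gamma/4}. \tag{3.1}$$

The norms $\|K_\varepsilon\|_{L^1}$ and $\|V_\ell\|_{L^1}$ are bounded, and $\|u_0\|_\infty\lesssim\varepsilon^{-2}\le N$. The mild formulation gives
$$\|u_t\|_\infty\lesssim N+Y+\int_0^t(t-s)^{-1/2}\|u_s\|_\infty\,ds ,$$
and Gronwall's lemma yields the moment bound.

Let $y=u-\rho$, and let $\tau$ be the first time at which $\|y_t\|_\infty\geq N^{-\gamma/2}$. For large $N$ we have $f(u)=u$ before $\tau$. There, up to a negligible error,
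$$K_\varepsilon*(uV_\ell*u)-\rho b=K_\varepsilon*(yV_\ell*u+\rho V_\ell*y).$$
For $t\le\tau\wedge T$ we obtain
$$\|y_t\|_\infty\lesssim Y+N^{-1}+\int_0^t(t-s)^{-1/2}\|y_s\|_\infty\,ds .$$
By Gronwall's lemma, $\tau>T$ on the event $Y\le N^{-2\gamma/3}$, for large $N$. The complement has negligible probability by (3.1). The last claim follows from the Cauchy–Schwarz inequality. ∎

## 4 Integrability of the particle density

For a symmetric kernel $h$, define the function of $(x_1,\dots,x_N)$
$$Q_t(h)=\frac1N\sum_{i\ne j}h(x_i,x_j)-2\sum_i\int h(x_i,y)\rho_t(y)\,dy+N\iint h\,\rho_t\otimes\rho_t .$$
We write $Q_t(w)$ when $h(x,y)=w(x-y)$. Call a smooth, even, mean zero potential $w$ *admissible* if
$$|x||\nabla w(x)|\le C_*\qquad\text{and}\qquad Q_t(w)\ge-C_*\log N\quad\text{for all } t\le T .$$
We assume $N\ge2$.

**Lemma 4.1.** *There is $C_*$, independent of $N$, such that $g_\ell$ for $\ell\in[1/N,1]$ and $e^{\tau\Delta}g$ for $\tau\in(0,1]$ are admissible.*

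*Proof.* The gradient bounds are in Lemma B.1. If $\hat w\ge0$, then $Q_t(w)\ge-w(0)$. This settles $g_\ell$, because $g_\ell(0)\lesssim\log N$.

For $w=e^{\tau\Delta}g$, let $\mathsf p_s$ be the heat kernel and write
$$w=e^{\Delta/N}w+w',\qquad w'=\int_\tau^{\tau+1/N}(\mathsf p_s-1)\,ds .$$
The first part has nonnegative Fourier coefficients and is $O(\log N)$ at the origin. The second satisfies $w'\ge-1/N$ and $\|w'\|_{L^1}\le2/N$, so $Q_t(w')\ge-C$. ∎

**Proposition 4.2.** *There are $r_0\in[2,\infty)$ and $C_0$ such that, for every admissible $w$, every $t\le T$ and every measurable $\Psi$, the solution of (1.3) satisfies*
$$\mathbb E|\Psi(X_t)|\le N^{C_0}\|\Psi\|_{L^{r_0}(\rho_t^{\otimes N})} .$$

*Proof.* Let $F_t$ be the density of $X_t$, which is smooth and positive. Put
$$H=\tfrac12Q_t(w),\qquad G=\rho_t^{\otimes N}e^{-\alpha H}.$$
By admissibility, $G\le N^C\rho_t^{\otimes N}$. In this proof $\mu$ denotes the empirical measure of $(x_1,\dots,x_N)$. Then $\nabla_iH=\nabla w*(\mu-\rho)(x_i)$, and
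$$\partial_tF=L^*F:=\sum_i\nabla_i\cdot\big(\nabla_iF-(b(x_i)+\mathbb M\nabla_iH)F\big).$$

We first show that $G$ almost solves this equation. Set $v=\nabla\log\rho-b$ and $z=\alpha v+\beta J^{\mathsf T}\nabla\log\rho$. These fields are smooth, and they satisfy $\nabla\cdot(\rho v)=\partial_t\rho$ and $\nabla\cdot(\rho z)=\alpha\partial_t\rho$. Since $J$ is antisymmetric,
$$L^*G=\sum_i\nabla_i\cdot\big(G\,(v(x_i)-\beta J\nabla_iH)\big)=G\sum_i\big(\partial_t\log\rho(x_i)-z(x_i)\cdot\nabla_iH\big).$$
Moreover $\alpha\partial_tH=N\langle\rho,z\cdot\nabla w*(\mu-\rho)\rangle$. Therefore
$$\Xi:=\frac{L^*G-\partial_tG}G=-N\langle\mu-\rho,z\cdot\nabla w*(\mu-\rho)\rangle=-\tfrac12Q_t(h),$$
with the bounded kernel $h(x,y)=(z(x)-z(y))\cdot\nabla w(x-y)$. By Lemma B.2, there is $\theta>0$ such that
$$\mathcal Z:=\sup_{t\le T}\int e^{\theta\Xi}G\le N^C .$$

Let $\phi=F/G$ and $I(t)=\int\phi^{\lambda(t)}G$, where $\lambda(t)>1$ will be chosen below. Integration by parts gives
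$$\int\big(\lambda\phi^{\lambda-1}L^*F+(1-\lambda)\phi^\lambda L^*G\big)=-\lambda(\lambda-1)\int\phi^{\lambda-2}|\nabla\phi|^2G\le0 .$$
Hence
$$I'\le(\lambda-1)\int\phi^\lambda\,\Xi\,G+\lambda'\int\phi^\lambda\log\phi\,G .$$
The entropy inequality for the probability density $\phi^\lambda G/I$ reads
$$\theta\int\phi^\lambda\,\Xi\,G\le\lambda\int\phi^\lambda\log\phi\,G+I\log(\mathcal Z/I).$$
Choose $\lambda'=-\lambda(\lambda-1)/\theta$, which keeps $\lambda(T)>1$. The terms with $\log\phi$ cancel, and
$$I'\le\frac{\lambda-1}\theta\,I\log(\mathcal Z/I).$$
It follows that $I(t)\le\max\{I(0),\mathcal Z\}$.

The gradient bound on $w$ implies $|w(x)|\lesssim1+|\log|x||$. If $\lambda(0)-1$ is small, Lemma B.2 therefore gives
$$I(0)=\int e^{(\lambda(0)-1)\alpha H}\rho_0^{\otimes N}\le C .$$
Using $G\le N^C\rho_t^{\otimes N}$ once more, we obtain
$$\int\big(F_t/\rho_t^{\otimes N}\big)^{\lambda(t)}\rho_t^{\otimes N}\le N^C .$$
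Hölder's inequality concludes the proof, with $r_0$ conjugate to $\lambda(T)$. ∎

## 5 Duality and the backward hierarchy

Let $w$ be admissible, let $X$ solve (1.3), and put $\zeta_i=\delta_{X^i_t}-\rho_t$. We define
$$c_k(t)=N^{k/2}\,\mathbb E[\zeta_1\otimes\dots\otimes\zeta_k],\qquad c_0=1 .$$
Initially $c_k=0$ for $k\ge1$.

For i.i.d. points with density $\rho_t$ and $r\ge2$, the moment inequality for degenerate $U$-statistics [KB94] states that
$$\Big\|\sum_{i_1,\dots,i_k\text{ distinct}}\langle\zeta_{i_1}\otimes\dots\otimes\zeta_{i_k},\psi\rangle\Big\|_{L^r}\lesssim_{k,r}N^{k/2}\|\psi\|_{L^r(\rho_t^{\otimes k})}.$$
With exchangeability and Proposition 4.2, this gives for $N\ge2k$
$$|\langle c_k(t),\psi\rangle|\lesssim_kN^{C_0}\|\psi\|_{L^{r_0}}. \tag{5.1}$$
It is essential that $C_0$ does not depend on $k$.

To write the equation for $c_k$, let $\Pi_j$ denote integration of $x_j$ against $\rho_t$, and let $\Pi_I=\prod_{j\in I}\Pi_j$. Let $\tau_{ij}$ exchange $x_i$ and $x_j$. For an $\mathbb R^2$-valued function $F$, put
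$$\Gamma_{ij}F=\tfrac12V_w(x_i-x_j)\cdot(F-F\circ\tau_{ij}).$$
For a function $\psi$ of $k$ variables, define
$$\begin{aligned}A\psi&=\sum_i\int V_w(y-x_i)\cdot(\nabla_i\psi)|_{x_i=y}\,\rho(y)\,dy,\qquad\quad S\psi=\sum_i\Gamma_{i,k+1}\nabla_i\psi,\\ B_{ij}\psi&=\Gamma_{ij}(1-\Pi_j)\nabla_i\psi-(V_w*\rho)(x_i)\cdot(1-\Pi_j)\nabla_i\psi\qquad(i\ne j),\\ B_{ii}\psi&=-(V_w*\rho)(x_i)\cdot\nabla_i\psi,\qquad\quad T_n\psi=\sum_{i,j=1}^k\ \sum_{I\subset\{i,j\},\,|I|=n}\Pi_IB_{ij}\psi .\end{aligned}$$
Thus $S\psi$ has $k+1$ variables and $T_n\psi$ has $k-n$. On functions of $k$ variables, set
$$\mathcal A_0=\Delta+\sum_ib(x_i)\cdot\nabla_i+A+T_2,\qquad\mathcal A_1=S+T_1,\qquad\mathcal A_2=T_0-kA,\qquad\mathcal A_3=-kS .$$
These operators act on finite sequences $\psi=(\psi_k)_{k\geq0}$, for which we write $\langle c,\psi\rangle=\sum_k\langle c_k,\psi_k\rangle$. We call $k$ the degree of $\psi_k$.

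**Lemma 5.1.** *For smooth $\psi$ of degree less than $N$,*
$$\frac d{dt}\langle c,\psi\rangle=\sum_{j=0}^3N^{-j/2}\langle c,\mathcal A_j\psi\rangle .$$

*Proof.* Let $\psi$ have degree $k$, and put $\mathcal C_k=N^{-k/2}c_k$. The drift of $X^i$ is $b+\frac1N\sum_{j=1}^NV_w*\zeta_j$. The Brownian motions are independent, so Itô's formula and (1.1) give
$$\frac d{dt}\langle\mathcal C_k,\psi\rangle=\Big\langle\mathcal C_k,\Delta\psi+\sum_ib(x_i)\cdot\nabla_i\psi\Big\rangle+\frac1N\sum_{i=1}^k\sum_{j=1}^N\mathbb E\Big\langle\delta_{X^i}\otimes\bigotimes_{l\le k,\,l\ne i}\zeta_l,\ (V_w*\zeta_j)(x_i)\cdot\nabla_i\psi\Big\rangle .$$

For each of the $N-k$ indices $j>k$, write $\delta_{X^i}=\zeta_i+\rho$. After summation in $i$ we get $\langle\mathcal C_{k+1},S\psi\rangle+\langle\mathcal C_k,A\psi\rangle$. Here exchangeability and the oddness of $V_w$ allowed us to replace $V_w(x_i-x_j)\cdot F$ by $\Gamma_{ij}F$.

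For $j\le k$, the same symmetrization and $V_w(0)=0$ turn the expectation into
$$\mathbb E\Big\langle\bigotimes_{l\in\{i,j\}}\delta_{X^l}\otimes\bigotimes_{l\le k,\,l\notin\{i,j\}}\zeta_l,\ B_{ij}\psi\Big\rangle=\sum_{I\subset\{i,j\}}\langle\mathcal C_{k-|I|},\Pi_IB_{ij}\psi\rangle .$$
Multiplying by $N^{k/2}$ and collecting powers of $N$ gives the claim. ∎

The operators $A$, $S$ and $T_n$ are linear in $w$. The next lemma shows that they make sense for $w=g$ and lose at most two derivatives.

**Lemma 5.2.** *Let $w$ be even, let $1<r\le r_1<\infty$, and let $1/r=1/r_1+1/r_2$. On functions of a fixed degree, $A$, $S$ and $T_n$ map $W^{2,r_1}$ to $L^r$, with norm*
$$\lesssim\|w\|_{L^1}+\big\||x|\nabla w\big\|_{L^{r_2}} .$$
*Moreover, $A$ maps $W^{1,r}$ to $L^r$, with norm $\lesssim\|\nabla w\|_{L^1}$.*

*Proof.* Let $F$ be smooth, and let $\mathsf m$ be the Hardy–Littlewood maximal function of $|\nabla F|$. Then $|F(x)-F(y)|\lesssim|x-y|(\mathsf m(x)+\mathsf m(y))$, see [Haj96]. Take $y=\tau_{ij}x$, so that $|x-y|=\sqrt2|x_i-x_j|$. The maximal inequality gives
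$$\Big\|\frac{F-F\circ\tau_{ij}}{|x_i-x_j|}\Big\|_{L^{r_1}}\lesssim\|\nabla F\|_{L^{r_1}} .$$
By Hölder's inequality and density, this bounds all terms containing $\Gamma_{ij}$. The operators $\Pi_j$ are bounded on Lebesgue and Sobolev spaces, and $\|V_w*\rho\|_\infty\lesssim\|w\|_{L^1}$. Both bounds for $A$ follow from Young's inequality, the first after one integration by parts in $y$. ∎

*Proof of Theorem 1.3.* We first expand $\langle c_k(t),\phi\rangle$ for a smooth function $\phi$ of degree $k$.

*Step 1: the dual equations.* Let $w$ be admissible or equal to $g$. On $[0,t]$ we solve recursively
$$(\partial_s+\mathcal A_0)\psi^{(n)}=-\sum_{j=1}^3\mathcal A_j\psi^{(n-j)},\qquad\psi^{(n)}(t)=\mathbf 1_{n=0}\,\phi, \tag{5.2}$$
with $\psi^{(n)}=0$ for $n<0$. For $r\in(1,\infty)$ let
$$\mathcal X_r=W^{1,r}(0,t;L^r)\cap L^r(0,t;W^{2,r}).$$

We use maximal regularity [LSU68, Chapter IV]: the solution of $(\partial_s+\Delta)\psi=F$, $\psi(t)=0$, on a torus satisfies $\|\psi\|_{\mathcal X_r}\lesssim\|F\|_{L^r}$. By interpolation and Gronwall's lemma, this remains true after adding $\sum_ib\cdot\nabla_i+A$, which is bounded from $W^{1,r}$ to $L^r$. A smooth terminal value is removed by subtraction. The operator $T_2$ lowers the degree, so each equation (5.2) can be solved from the top degree downwards.

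By Lemma 5.2 with $r_2=\infty$, all sources lie in $L^r$. Hence
$$\|\psi^{(n)}\|_{\mathcal X_r}\lesssim_{n,r}1,$$
uniformly in $w$ and $t$. The components of $\psi^{(n)}$ have degree at most $k+n$, with the parity of $k+n$. Let $d_n(w)$ be the degree zero component of $\psi^{(n)}$ at time $0$. It is bounded, independent of $N$, and zero unless $n\equiv k\pmod2$.

*Step 2: the remainder.* Let $w$ be admissible. The functions $c_k$ are smooth, so by density Lemma 5.1 applies to $\sum_{n\le M'}N^{-n/2}\psi^{(n)}$ for large $N$. With (5.2) it gives
$$\langle c_k(t),\phi\rangle=\sum_{n\le M'}N^{-n/2}d_n(w)+\sum_{\substack{1\le j\le3\\ n\le M'<n+j}}N^{-(n+j)/2}\int_0^t\langle c(s),\mathcal A_j\psi^{(n)}(s)\rangle\,ds .$$
By (5.1) and Step 1 with $r=r_0$, the last sum is $O(N^{C_0-M'/2})$. Choose $M'\ge M+2C_0$. Since the $d_n$ are bounded, we obtain
$$\langle c_k(t),\phi\rangle=\sum_{n<M}N^{-n/2}d_n(w)+O(N^{-M/2}), \tag{5.3}$$
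uniformly over admissible $w$.

*Step 3: dependence on the potential.* The differences $y^{(n)}=\psi^{(n)}[w]-\psi^{(n)}[g]$ vanish at time $t$ and satisfy
$$(\partial_s+\mathcal A_0[w])y^{(n)}=-\sum_{j=1}^3\mathcal A_j[w]y^{(n-j)}-\sum_{j=0}^3\big(\mathcal A_j[w]-\mathcal A_j[g]\big)\psi^{(n-j)}[g].$$
Given $r_2\in(1,\infty)$, choose $r\in(1,r_2)$ and then $r_1$ as in Lemma 5.2. The functions $\psi^{(n)}[g]$ are bounded in $\mathcal X_{r_1}$. Lemma 5.2, maximal regularity in $\mathcal X_r$ and induction on $n$ give
$$|d_n(w)-d_n(g)|\lesssim\|w-g\|_{L^1}+\big\||x|\nabla(w-g)\big\|_{L^{r_2}}. \tag{5.4}$$
For $w=g_\ell$ this is $O(\ell^{2/r_2})$ by Lemma B.1, and $r_2$ can be taken arbitrarily close to $1$.

For $n=0$ there is a better bound. The operators $A$ and $T_2$ preserve smoothness, so $\psi^{(0)}[g]$ is smooth. In $(\mathcal A_0[g_\ell]-\mathcal A_0[g])\psi^{(0)}[g]$, the kernel $V_\ell-V$ is only ever integrated against smooth functions. Its Fourier transform vanishes for $|p|\le1/\ell$. So this source is $O(\ell^L)$ for every $L$, and the same holds for $d_0(g_\ell)-d_0(g)$.

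*Step 4: moments.* Put $\tilde\varphi_l=\varphi_l-\langle\rho_t,\varphi_l\rangle$. Expand the product in $\mathcal M_t(\mu^w)$ and group equal particle indices. This gives a sum over partitions $\pi$ of $\{1,\dots,k\}$,
$$\mathcal M_t(\mu^w)=N^{-k/2}\sum_\pi\frac{N!}{(N-|\pi|)!}\,\mathbb E\prod_{B\in\pi}\prod_{l\in B}\tilde\varphi_l(X^B_t),$$
where different blocks $B$ carry different particles.

Write $\delta_{X^B}=\zeta_B+\rho_t$ for each block. Singletons contribute only through $\zeta_B$, so a nonzero term with $k'$ factors $\zeta$ has $2|\pi|\le k+k'$. Thus $\mathcal M_t(\mu^w)$ is a finite sum of terms
$$N^{-j/2}\langle c_{k'}(t),\phi\rangle,\qquad j\ge0,\quad j\equiv k+k'\pmod2,$$
with smooth functions $\phi$ that do not depend on $N$ or $w$. Inserting (5.3) and using Step 3 gives the expansion for $\ell\in[1/N,1]$ and all the assertions about the coefficients.

Finally take $w=e^{\tau\Delta}g$ and let $\tau\to0$ at fixed $N$. The moments converge to $\mathcal M_t(\mu)$ by Appendix A. The coefficients converge by (5.4) and Lemma B.1, and the remainder is uniform in $\tau$. This proves the expansion for $\ell=0$. ∎

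## Appendix

### A Proof of Proposition 1.1

i) A unique strong solution exists up to the first collision. The function $E=\sum_{i\ne j}g(x_i-x_j)$ is bounded below and tends to $+\infty$ at collisions. Away from the origin we have $\Delta g=1$. So the generator applied to $E$ equals
$$2N(N-1)-\frac\alpha{2N}|\nabla E|^2\le2N^2 .$$
Stop when $E$ reaches a level $R$ and use optional stopping. The probability of reaching that level before time $T$ tends to $0$ as $R\to\infty$. Hence there are no collisions.

For $w=e^{\tau\Delta}g$ and $\tau\to0$, we have $V_w\to V$ in $C^1$ away from the origin, and $V_w*\rho\to b$ uniformly. Almost every path of (1) stays at a positive distance from the collision set on $[0,T]$. Gronwall's lemma therefore gives almost sure uniform convergence of (1.3) to (1). We used this at the end of Section 5.

ii) We have $\nabla\cdot b=\alpha(\rho-1)$ and $\min\rho_0\le1\le\rho_{\max}$. The maximum principle gives the stated bounds for a local smooth solution. A bounded density yields a Hölder continuous $b$, so parabolic regularity gives global smoothness.

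iii) On trigonometric polynomials with frequencies $|q|\le2/\varepsilon$, equation (1.2) is a finite-dimensional stochastic differential equation. Its coefficients are continuous and grow at most linearly. Skorokhod's existence theorem applies. ∎

### B Auxiliary estimates

**Lemma B.1.** *The function $|x||\nabla w(x)|$ is bounded uniformly over $w=g$, $w=g_\ell$ and $w=e^{\tau\Delta}g$, with $\ell,\tau\in(0,1]$. For $r\in[1,\infty)$,*
$$\|g-g_\ell\|_{L^1}+\big\||x|\nabla(g-g_\ell)\big\|_{L^r}\lesssim\ell^{2/r}.$$
*The same norms of $g-e^{\tau\Delta}g$ tend to zero as $\tau\to0$.*

*Proof.* We have $g-g_\ell=\int_0^\ell\vartheta_s\,ds/s$, where $\hat\vartheta_s(p)=s^2\vartheta(sp)$ and $\vartheta(p)=-p\cdot\nabla\chi(p)/|p|^2$. The function $\vartheta$ is smooth and supported in an annulus. Poisson summation gives
$$|\vartheta_s(x)|+s|\nabla\vartheta_s(x)|\lesssim(1+|x|/s)^{-4}.$$
Integration in $s$ proves the claims for $g_\ell$. For the other family we use $e^{\tau\Delta}g=\int_\tau^\infty(\mathsf p_s-1)\,ds$, the Gaussian bound on $\nabla\mathsf p_s$, and dominated convergence. ∎

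**Lemma B.2.** *Let $h$ be symmetric with $|h(x,y)|\le C_1(1+|\log|x-y||)$. There are $\theta,C>0$, depending only on $C_1$ and $\rho_{\max}$, such that for all $N$ and $t$*
$$\int e^{\theta|Q_t(h)|}\rho_t^{\otimes N}\le C .$$

*Proof.* Let $\tilde h=(1-\Pi_1)(1-\Pi_2)h$, which obeys a bound of the same form. Then $Q_t(h)=\frac1N\sum_{i\ne j}\tilde h(x_i,x_j)+O(1)$.

The sum over $i\neq j$ is four times the average, over all $I\subset\{1,\dots,N\}$, of $\sum_{i\in I,\,j\notin I}\tilde h(x_i,x_j)$. By Jensen's inequality it suffices to bound, for small $|\theta|$,
$$\mathbb E\exp\Big(\frac\theta N\sum_{i\in I}\phi(x_i)\Big),\qquad\phi=\sum_{j\notin I}\tilde h(\cdot,x_j),$$
where the $x_i$ are i.i.d. with density $\rho_t$.

We have $\int\phi\rho_t=0$. By convexity, and for small $|\theta|$,
$$\int e^{2|\theta\phi|/N}\rho_t\le\sup_y\int e^{2|\theta\tilde h(x,y)|}\rho_t(x)\,dx\le C .$$
From $e^a\le1+a+a^2e^{|a|}$ and the Cauchy–Schwarz inequality, we get
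$$\int e^{\theta\phi/N}\rho_t\le1+C\theta^2N^{-2}\|\phi\|_{L^4}^2 .$$
After integrating out $(x_i)_{i\in I}$, it remains to bound $\mathbb E\exp(C\theta^2\|\phi\|_{L^4}^2/N)$.

Expanding the fourth power gives $\mathbb E\|\phi\|_{L^4}^4\lesssim N^2$. Changing one $x_j$ changes $\|\phi\|_{L^4}$ by $O(1)$. By the bounded differences inequality, $\|\phi\|_{L^4}/\sqrt N$ therefore has Gaussian tails, uniformly in $N$. This gives the bound for small $|\theta|$. ∎
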